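\documentclass[3p,square,sort]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\M}{{\rm M}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\as}{${\rm d}\PP\times{\rm d}t$-a.e.}

\begin{document}
\begin{frontmatter}

\title{\bf Strict comparison for BSDEs with non-Lipschitz generators:\\
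necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the strict comparison theorem holds for scalar BSDEs whose
generator is not Lipschitz continuous. It holds for all generators with a
one-sided modulus of continuity $\rho$ in $y$ and a modulus $\phi$ in $z$ if and
only if $\int_{0^+}r\,(r\rho(r)+\phi(r)^2)^{-1}{\rm d}r=\infty$. Thus
$r\sqrt{\ln(1/r)}$ is an admissible modulus in $z$, while the Osgood modulus
$r\ln(1/r)$ is not. The positive result applies to ordered solutions without any
integrability, allows quadratic growth, and comes with an explicit estimate. For
generators depending on $z$ alone, we give a necessary and sufficient condition
on the individual generator, assuming only that it is Borel measurable. This
identifies all such generators that define a strictly monotone $g$-expectation
on bounded random variables. A further integral test characterizes strict
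positivity. Whenever one of the tests fails, we construct two bounded solutions
with the same initial value whose terminal values are almost surely strictly
ordered.
\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep Strict comparison theorem \sep
Non-Lipschitz generator \sep Integral test \sep $g$-expectation

\MSC[2020] 60H10 \sep 60H30
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:1}

The theory of nonlinear backward stochastic differential equations (BSDEs)
\[
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s-\int_t^TZ_s\cdot{\rm d}B_s,\qquad t\in[0,T],
\]
goes back to Pardoux and Peng \cite{PP}, who solved them for Lipschitz generators
$g$. In the scalar Lipschitz case, two solutions with terminal values
$\xi\le\bar\xi$ satisfy $Y\le\bar Y$, and moreover
\begin{equation}\label{eq:SC}
\xi\le\bar\xi\ \text{ and }\ \PP(\xi<\bar\xi)>0\quad\Longrightarrow\quad Y_0<\bar Y_0;
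\end{equation}
see El Karoui, Peng and Quenez \cite[Theorem 2.2]{EPQ}. The implication
\eqref{eq:SC} is the strict comparison theorem. It expresses the absence of
arbitrage for a nonlinear pricing rule \cite{EPQ}. It gives the strict
monotonicity of Peng's $g$-expectation \cite{Peng}, which Coquet, Hu, M\'emin and
Peng \cite{CHMP} took as an axiom for nonlinear expectations. It is also a tool
in converse comparison theorems, see Shi, Fan and Jiang \cite{SFJ}.

The inequality $Y\le\bar Y$ is known far beyond the Lipschitz case. Uniform
continuity in $z$ is enough, together with a monotonicity or one-sided Osgood
condition in $y$ and suitable integrability; see Jia \cite{Jia08,Jia10}, Fan and
Jiang \cite{FJ}, Fan \cite{Fan}, and the survey of Fan, Hu and Tang \cite{FHT}.
Quadratic generators were treated by Kobylanski \cite{Kob}.

Much less is known about \eqref{eq:SC}. Ma and Yao \cite{MY} proved it for
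quadratic generators under bounds on their derivatives, and Nie and Rutkowski
\cite{NR} proved it for Lipschitz equations driven by discontinuous martingales.
These proofs linearize the equation, so they need control of the difference
quotients of $g$. On the other side, \eqref{eq:SC} can fail for uniformly
continuous generators; see \cite[Remark 3.4]{Jia08} and the two examples recalled
after Theorem 3.3 of \cite{FHT}. To our knowledge, the borderline between the
positive results and the counterexamples has not been determined.

In this paper we determine it. Suppose that
\[
g(t,y,z)-g(t,y',z')\le\rho(y'-y)+\phi(|z-z'|),\qquad y\le y',
\]
for concave moduli $\rho$ and $\phi$. Strict comparison holds for all such
generators exactly when
\[
\int_{0^+}\frac{r\dd r}{r\rho(r)+\phi(r)^2}=\infty .
\]
When $g=g(z)$ we can decide the question for each single generator. For an
arbitrary Borel function $g:\R^d\to\R$, \eqref{eq:SC} holds for all bounded
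solutions exactly when
\[
\int_{0^+}\frac{r\dd r}{\omega_g(r)^2}=\infty,\qquad\text{where}\quad
\omega_g(r):=\sup_{|z'-z|\le r(1+|z|)}\frac{|g(z')-g(z)|}{(1+|z|)^2}.
\]
No change of measure is used. Both directions rest on the time that the
difference of two solutions needs to double in size. The difference can leave
zero precisely when these times are summable over all small scales.

The paper is arranged in the following way. Section~\ref{sec:2} fixes the
notation and the assumptions and collects four lemmas. Section~\ref{sec:3}
contains the probabilistic work: a criterion for zero to absorb a nonnegative
semimartingale, a construction of processes that escape from zero, and a
comparison result for bounded solutions.

Section~\ref{sec:4} treats general random generators. We prove the strict
comparison theorem with a quantitative estimate (Theorem~\ref{thm:strict}) and
show that its integral condition is necessary for every pair of moduli
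(Theorem~\ref{thm:sharp}).

Section~\ref{sec:5} treats an individual generator $g(z)$. We characterize strict
comparison (Theorem~\ref{thm:individual}), strictly monotone $g$-expectations
(Corollary~\ref{cor:gexp}) and strict positivity (Theorem~\ref{thm:positive}).
Section~\ref{sec:6} gives examples, among them a bounded, uniformly continuous,
real analytic generator for which \eqref{eq:SC} is false, and discusses the scope
of the results.

\section{Notation, definitions, assumptions and lemmas}\label{sec:2}

\subsection{Notation}

Fix $T>0$. Let $(B_t)_{t\ge0}$ be a $d$-dimensional Brownian motion and $(\F_t)$
its augmented filtration. All processes are progressively measurable. On $[0,T]$
we use the following spaces:
\begin{itemize}
\item $\s$: real continuous processes;
\item $\hcal$: real processes $X$ with $\int_0^T|X_t|\dd t<\infty$ a.s.;
\item $\M$: $\R^d$-valued processes $Z$ with $|Z|^2\in\hcal$;
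\item $\vcal$: processes in $\s$ of finite variation. The subsets $\vcal^+$ and
$\vcal^1$ consist of those that are nondecreasing and of those whose total
variation is integrable.
\end{itemize}
We write ${\rm d}V\le{\rm d}\bar V$ if $\bar V-V\in\vcal^+$, and
$\jb{z}:=1+|z|$. We use the conventions $1/0=\infty$ and $1/\infty=0$. The formula
$\int_{0^+}f=\infty$ means that $\int_0^\varepsilon f=\infty$ for every
$\varepsilon>0$.

Let $\mathcal C$ be the set of continuous, concave, nondecreasing functions
$\R_+\to\R_+$. A \emph{modulus} is an element of $\mathcal C$ vanishing at $0$.
Every $\phi\in\mathcal C$ is subadditive, $\phi(r)/r$ is nonincreasing, and
$\phi$ is either identically zero or positive on $(0,\infty)$. For
$\rho,\phi\in\mathcal C$ and $s>0$ put
\begin{equation}\label{eq:Lambda}
\phi^*(s):=\sup_{r\ge0}\Big(\phi(r)-\frac{r^2}{s}\Big),\qquad
\Lambda(s):=1+\frac{\rho(s)}{s}+\frac{\phi(s)^2}{s^2}.
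\end{equation}
The function $\phi^*$ is finite, nonnegative and nondecreasing, and $\Lambda$ is
nonincreasing. Finally, for $g:\R^d\to\R$ and $r>0$,
\[
\omega_g(r):=\sup\Big\{\frac{|g(z')-g(z)|}{\jb{z}^2}:\ z,z'\in\R^d,\
|z'-z|\le r\jb{z}\Big\}\in[0,\infty].
\]

\subsection{Definitions}

A \emph{generator} is a function $g:\Omega\times[0,T]\times\R\times\R^d\to\R$
that is measurable for the product of the progressive and the Borel
$\sigma$-fields.

\begin{dfn}
Let $\xi$ be $\F_T$-measurable and $V\in\vcal$. A \emph{solution} of BSDE
$(\xi,g+{\rm d}V)$ is a pair $(Y,Z)\in\s\times\M$ with $g(\cdot,Y,Z)\in\hcal$ and
\[
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s+V_T-V_t-\int_t^TZ_s\cdot{\rm d}B_s,
\qquad t\in[0,T].
\]
It is \emph{bounded} if $Y$ is bounded. It is an \emph{$L^1$ solution} if $Y$ is
of class (D) and
$\E[\sup_t|Y_t|^\beta+(\int_0^T|Z_t|^2{\rm d}t)^{\beta/2}]<\infty$ for all
$\beta\in(0,1)$. When $V=0$ we write BSDE $(\xi,g)$, and we speak of a solution
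\emph{with generator $g$} if $\xi$ is not prescribed.
\end{dfn}

\subsection{Assumptions}

Let $\rho$ and $\phi$ be moduli. Inequalities involving a generator are required
to hold \as, simultaneously for all $y\le y'$ and all $z,z'$.

\begin{itemize}
\item[(H1)] $g(t,y,z)-g(t,y',z')\le\rho(y'-y)+\phi(|z-z'|)$.

\item[(H1$'$)] There are $\alpha\in\hcal$ with $\alpha\ge1$ and a nondecreasing
function $\chi:\R_+\to[1,\infty)$ such that
\[
g(t,y,z)-g(t,y',z')\le w\Big[\rho(y'-y)+\phi\Big(\frac{|z-z'|}{\sqrt w}\Big)\Big],
\qquad w:=\chi(|y|+|y'|)\,(\alpha_t+|z|^2+|z'|^2).
\]

\item[(H2)] $g$ is continuous in $(y,z)$, and:
\begin{itemize}
\item[(i)] $g(t,y',z)-g(t,y,z)\le\rho_0(y'-y)$ for a nonzero modulus $\rho_0$
with $\int_{0^+}{\rm d}r/\rho_0(r)=\infty$;
\item[(ii)] $\E\int_0^T|g(t,0,0)|\dd t<\infty$, and
$\sup_{|y|\le r}|g(\cdot,y,0)|\in\hcal$ for every $r>0$;
\item[(iii)] $|g(t,y,z)-g(t,y,z')|\le\phi_0(|z-z'|)$ for a modulus $\phi_0$;
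\item[(iv)] $|g(t,y,z)-g(t,y,0)|\le c(f_t+|y|+|z|)^\theta$ for some $c\ge0$,
$\theta\in(0,1)$ and $f\ge0$ with $\E\int_0^Tf_t\dd t<\infty$.
\end{itemize}
\end{itemize}
The two integral conditions are the following. The first concerns the pair
$(\rho,\phi)$, and the second a function $g:\R^d\to\R$.
\begin{itemize}
\item[(O)] $\displaystyle\int_{0^+}\frac{r\dd r}{r\rho(r)+\phi(r)^2}=\infty$.
\item[(O$_g$)] $\displaystyle\int_{0^+}\frac{r\dd r}{\omega_g(r)^2}=\infty$.
\end{itemize}

\begin{rmk}
By concavity $w\phi(r/\sqrt w)\ge\phi(r)$ for $w\ge1$, so (H1) implies (H1$'$).
Assumption (H2) only serves to provide solutions and to order them. The one-sided
conditions in (H1) and (H2)(i) point in opposite directions: the first limits the
decrease of $g$ in $y$, and the second limits its increase.
\end{rmk}

\subsection{Lemmas}

The first lemma is due to Fan \cite[Theorem 4.2 and Corollary 3.7]{Fan}. It is
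used only in Theorem~\ref{thm:sharp}.

\begin{lem}\label{lem:Fan}
Let $g$ satisfy {\rm(H2)}. For every integrable $\xi$ and every $V\in\vcal^1$,
BSDE $(\xi,g+{\rm d}V)$ has a unique $L^1$ solution. If two such sets of data
satisfy $\xi\le\bar\xi$ and ${\rm d}V\le{\rm d}\bar V$, then $Y\le\bar Y$.
\end{lem}

The next two lemmas give equivalent forms of the integral conditions.

\begin{lem}\label{lem:series}
For a nondecreasing function $\Psi:(0,s_0]\to[0,\infty]$,
\[
\int_{0^+}\frac{{\rm d}s}{\Psi(s)}=\infty\iff
\sum_{k:\,2^{-k}\le s_0}\frac{2^{-k}}{\Psi(2^{-k})}=\infty\iff
\int_{0^+}\frac{{\rm d}s}{s+2\Psi(s)}=\infty .
\]
\end{lem}

\begin{proof}
The first equivalence follows by comparison on dyadic intervals, and the third
condition clearly implies the first. Assume the first. If $\Psi(s)>s$ for all
small $s$, the third follows at once. Otherwise $\Psi(s)\le s$ for arbitrarily
small $s$. For each such $s$ the last integrand has integral at least $1/6$ over
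$[s/2,s]$, so the integral diverges again.
\end{proof}

\begin{lem}\label{lem:conj}
Let $\rho,\phi\in\mathcal C$ and $\Psi:=\rho+\phi^*$. Then
$\Psi(s)\le s\Lambda(s)$ for all $s>0$, and
\[
{\rm(O)}\iff\int_{0^+}\frac{{\rm d}r}{r\Lambda(r)}=\infty\iff
\int_{0^+}\frac{{\rm d}s}{\Psi(s)}=\infty .
\]
\end{lem}

\begin{proof}
We bound $\phi$ by an affine function, as is done in \cite{FJ,Fan}. With
$\ell:=\phi(s)/s$ we have $\phi(r)\le\ell(s+r)$ for all $r\ge0$. Hence
$\phi^*(s)\le s(\ell+\ell^2/4)\le s(1+\ell^2)$, which gives
$\Psi(s)\le s\Lambda(s)$. In particular the second condition implies the third.
The function $\Lambda-1$ is either identically zero or bounded away from zero on
$(0,1]$, so the first two conditions are equivalent.

Assume the third condition. If $\phi\equiv0$, it coincides with (O). Otherwise
put $q(r):=r^2/\phi(r)$ for $r>0$. Since $q(r)/r$ is positive, continuous and
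nondecreasing, $q$ increases from $0$ to $\infty$. For $k\ge0$ define $r_k$ by
$q(r_k)=2^{-k-1}$. As $\phi$ is nondecreasing, $r_{k-1}\ge\sqrt2\,r_k$. Also
$2^{-k}\le Cr_k$ with $C:=1\vee(2q(r_0)/r_0)$. Therefore
\[
2^k\phi^*(2^{-k})\ge2^k\,\frac{\phi(r_k)}2=\frac{\phi(r_k)^2}{4r_k^2},\qquad
2^k\rho(2^{-k})\ge\frac{\rho(Cr_k)}{Cr_k}\ge\frac{\rho(r_k)}{Cr_k}.
\]
Since $\phi(r_k)/r_k\ge\phi(r_0)/r_0>0$, there is $c>0$ with
$2^k\Psi(2^{-k})\ge c\Lambda(r_k)$ for all $k$. By Lemma~\ref{lem:series} and the
monotonicity of $\Lambda$,
\[
\infty=\sum_{k\ge1}\frac{2^{-k}}{\Psi(2^{-k})}\le\sum_{k\ge1}\frac1{c\Lambda(r_k)}
\le\frac1{c\ln\sqrt2}\int_0^{r_0}\frac{{\rm d}r}{r\Lambda(r)}.\qedhere
\]
\end{proof}

The last lemma replaces $\omega_g$ by a concave function.

\begin{lem}\label{lem:omega}
Let $g:\R^d\to\R$. Then $\omega_g(s)<\infty$ for some $s>0$ if and only if
\begin{equation}\label{eq:quad}
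|g(z)|\le\gamma\jb{z}^2,\qquad z\in\R^d,
\end{equation}
for some $\gamma\ge1$. In this case there is $\phi_g\in\mathcal C$ such that
\begin{equation}\label{eq:equiv}
\omega_g\le\phi_g\le14\,\omega_g\quad\text{on }(0,1/2],
\end{equation}
and, for $0<s\le s_0:=1/(13\gamma)$ and all $z,z'\in\R^d$,
\begin{equation}\label{eq:incr}
|g(z')-g(z)|\le\phi_g^*(s)\jb{z}^2+\frac{|z'-z|^2}{s}.
\end{equation}
\end{lem}

\begin{proof}
Let $0<s\le r\le1/2$ and $|z'-z|\le r\jb{z}$. Cut the segment $[z,z']$ into
$n:=\lceil2r/s\rceil\le3r/s$ equal parts. Each division point $z_i$ satisfies
$\frac12\jb{z}\le\jb{z_i}\le\frac32\jb{z}$, and each part has length at most
$s\jb{z_i}$. Thus
\begin{equation}\label{eq:sub}
\omega_g(r)\le\tfrac94\,n\,\omega_g(s)\le7\,\frac rs\,\omega_g(s).
\end{equation}
So if $\omega_g$ is finite somewhere, then $c:=\omega_g(1/2)<\infty$. For
$|z|\le1/2$ we have $|g(z)-g(0)|\le c$, and for $|z|>1/2$ we have
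$|g(z)-g(z/2)|\le c\jb{z}^2\le9c|z|^2$. Iterating the last inequality yields
$|g(z)-g(0)|\le c(1+12|z|^2)$, which proves \eqref{eq:quad}. Conversely,
\eqref{eq:quad} makes $\omega_g$ finite everywhere.

Now put $\phi_g(r):=7\inf_{0<s\le1/2}\omega_g(s)(1+r/s)$. As an infimum of
nonnegative nondecreasing affine functions, it belongs to $\mathcal C$. The choice
$s=r$ gives the upper bound in \eqref{eq:equiv}. The lower bound follows from
\eqref{eq:sub} for $s\le r$ and from monotonicity for $s>r$.

Finally let $h:=z'-z$. If $|h|\le\jb{z}/2$, then
$|g(z')-g(z)|\le\jb{z}^2\phi_g(|h|/\jb{z})$, and \eqref{eq:incr} follows from the
definition of $\phi_g^*$. Otherwise $\jb{z}\le2|h|$ and $\jb{z'}\le3|h|$, so that
$|g(z')-g(z)|\le13\gamma|h|^2\le|h|^2/s$.
\end{proof}

\section{Absorption, escape and comparison}\label{sec:3}

\subsection{Absorption at zero}

The following proposition will be applied to the difference of two ordered
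solutions.

\begin{pro}[Absorption]\label{pro:absorb}
Let $U\in\s$ be nonnegative and satisfy
\[
{\rm d}U_t=b_t\dd t-{\rm d}K_t+h_t\cdot{\rm d}B_t
\]
with $b\in\hcal$, $K\in\vcal^+$ and $h\in\M$. Let $w\in\hcal$ be nonnegative, and
let $\Psi:(0,s_0]\to\R_+$ be nondecreasing. Assume that for every $s\in(0,s_0]$,
\begin{equation}\label{eq:drift}
b_t\le w_t\Psi(s)+\frac{|h_t|^2}{s}\qquad\text{\as\ on }\{U_t\le s\}.
\end{equation}
Then for every stopping time $\sigma\le T$, all $\lambda,a>0$ and all
$x\in(0,s_0]$,
\begin{equation}\label{eq:tail}
\PP\Big(\sup_{\sigma\le t\le T}U_t\ge x,\ \int_\sigma^Tw_t\dd t\le a\ \Big|\ \F_\sigma\Big)
\le2\exp\Big(\lambda a-\frac15\int_{U_\sigma\wedge x}^x
\frac{\lambda\dd s}{\lambda s+2\Psi(s)}\Big).
\end{equation}
If $\int_{0^+}{\rm d}s/\Psi(s)=\infty$, then $U=0$ on $[\sigma,T]$ almost surely on
$\{U_\sigma=0\}$.
\end{pro}

\begin{proof}
For $k\ge0$ put $x_k:=2^{-k}x$ and
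\[
S_k:=\inf\{t\in[\sigma,T]:U_t\ge x_k\},\qquad A_t:=\int_\sigma^tw_r\dd r,\qquad
D_k:=e^{-\lambda A_{S_k}}\one_{\{S_k<\infty\}},
\]
where $\inf\emptyset=\infty$. Fix $n\ge1$ and work on the event
$\{U_\sigma\le x_n\}\in\F_\sigma$. There $S_n\le\dots\le S_0$, and $U_{S_k}=x_k$
whenever $k\le n$ and $S_k<\infty$.

{\bf Step 1.} We estimate one doubling. Fix $k<n$ and put
\[
F(u):=1-e^{-2u/x_k},\qquad\beta_k:=\frac{2\Psi(x_k)}{\lambda x_k}.
\]
On $\R_+$ we have $F\ge0$, $0<F'\le2/x_k$ and $\frac12F''=-F'/x_k$. On the interval
$[S_{k+1}\wedge T,S_k\wedge T]$ we have $U\le x_k$. By It\^o's formula and
\eqref{eq:drift}, the finite variation part of ${\rm d}F(U_t)$ on this interval is
at most
\[
F'(U_t)\Big(b_t-\frac{|h_t|^2}{x_k}\Big)\dd t\le\lambda\beta_kw_t\dd t .
\]
Hence $e^{-\lambda A_t}(F(U_t)+\beta_k)$ is a bounded nonnegative supermartingale
there. Optional stopping gives $\E[D_k|\F_{S_{k+1}\wedge T}]\le p_kD_{k+1}$, where
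\[
p_k:=\frac{F(x_k/2)+\beta_k}{F(x_k)+\beta_k}
=1-\frac{e^{-1}-e^{-2}}{1-e^{-2}+\beta_k}
\le\exp\Big(-\frac1{5(1+\beta_k)}\Big).
\]

{\bf Step 2.} We multiply over the scales. Let
$f(s):=\lambda/(\lambda s+2\Psi(s))$. This function is nonincreasing and bounded
by $1/s$. For $k\ge1$ we have
$(1+\beta_k)^{-1}=x_kf(x_k)\ge\int_{x_k}^{x_{k-1}}f$. Since $D_n\le1$, Step 1 gives
\[
\E[D_0|\F_\sigma]\le\exp\Big(-\frac15\int_{x_{n-1}}^xf(s)\dd s\Big)
\qquad\text{on }\{U_\sigma\le x_n\}.
\]
The left side of \eqref{eq:tail} is at most $e^{\lambda a}\E[D_0|\F_\sigma]$. On
$\{x_{n+1}<U_\sigma\le x_n\}$ we have $\int_{U_\sigma}^{x_{n-1}}f\le\ln4$, and
\eqref{eq:tail} follows because $4^{1/5}<2$. On $\{U_\sigma=0\}$ we let
$n\to\infty$. On $\{U_\sigma>x_1\}$ the right side of \eqref{eq:tail} exceeds $1$.
This proves \eqref{eq:tail}.

If $\int_{0^+}{\rm d}s/\Psi=\infty$, take $\lambda=1$. By Lemma~\ref{lem:series} the
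right side of \eqref{eq:tail} vanishes on $\{U_\sigma=0\}$. Letting $a\to\infty$
and $x\to0$ proves the last assertion.
\end{proof}

\subsection{Escape from zero}

We next construct a process that starts at zero and is positive at all later
times. Its drift and its volatility are taken from a prescribed list. The process
must be adapted to the Brownian filtration, so we assemble it from independent
pieces started at deterministic times.

\begin{pro}[Escape]\label{pro:escape}
Let $k_0\ge0$ be an integer. For each integer $k>k_0$ let $a_k>0$, $h_k\in\R^d$
and $w_k\ge1$ be given, with
\begin{equation}\label{eq:ladder}
|h_k|^2\le2^{-k-1}a_k,\qquad\sum_{k>k_0}\frac{2^{-k}w_k}{a_k}<\infty .
\end{equation}
Put $a_0=w_0=0$ and $h_0=0$. Then there is a process $\nu$ with values in
$\{0\}\cup\{k:k>k_0\}$ such that
\begin{equation}\label{eq:cost}
\E\int_0^T\big(w_{\nu_t}+a_{\nu_t}+|h_{\nu_t}|^2\big)\dd t<\infty
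\end{equation}
and such that $U_t:=\int_0^ta_{\nu_s}\dd s+\int_0^th_{\nu_s}\cdot{\rm d}B_s$
satisfies, almost surely for all $t\in(0,T]$,
\begin{equation}\label{eq:U}
0<U_t\le1,\qquad\text{and}\qquad U_t\ge2^{-\nu_t-1}\ \text{ if }\nu_t\ne0 .
\end{equation}
\end{pro}

\begin{proof}
{\bf Step 1.} We define a single move. A \emph{move of order $k$}, started at a
finite stopping time $S$, is the process
\[
2^{-k}+a_k(t-S)+h_k\cdot(B_t-B_S),\qquad t\ge S,
\]
run until it leaves the interval $(2^{-k-1},2^{-k+1})$. It is independent of
$\F_S$. By optional stopping, its mean duration is at most $2^{-k}/a_k$. A
Brownian motion with drift $a>0$ and variance $v>0$ ever falls by $x$ below its
starting point with probability $e^{-2ax/v}$. By \eqref{eq:ladder}, the move
therefore ends at $2^{-k-1}$ with probability at most $e^{-2}<1/4$. This is also
true when $h_k=0$.

{\bf Step 2.} We combine moves into runs. Let $n>m\ge k_0$. A \emph{run from $n$
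to $m$} starts at the point $2^{-n}$ with a move of order $n$. Each time a move
ends at a point $2^{-k}$ with $k>m$, a move of order $k$ begins. When the run
reaches $2^{-m}$, it is finished and stays there. Its \emph{mode} is the order of
the current move, and is $0$ once the run is finished.

The successive exponents $N_0=n,N_1,\dots$ form a nearest neighbour Markov chain,
stopped at $m$, which increases with probability at most $1/4$ at each step. Until
it stops, $N_i+i/2$ and $3^{N_i}$ are nonnegative supermartingales. The first
shows that the run consists of finitely many moves. Hence it is continuous and
takes its values in $(0,2^{-m}]$. The second shows that from $k-1$ the chain
reaches $k$ with probability at most $1/3$. So each visit to $k>m$ is the last one
with probability at least $\frac34\cdot\frac23=\frac12$, and the mean number of
moves of order $k$ is at most $2$.

Let $c_k:=w_k+a_k+|h_k|^2\le w_k+2a_k$. Define the \emph{cost} of a run as the time
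integral of $c_k$ evaluated at its mode $k$. By the preceding bounds, the mean
cost is at most
\[
R_m:=\sum_{k>m}\frac{2^{1-k}c_k}{a_k}.
\]
This bound does not depend on $n$, and $R_m\to0$ as $m\to\infty$ by
\eqref{eq:ladder}. Since $w_k\ge1$, the duration of a run is at most its cost.

{\bf Step 3.} We join the runs. Choose integers $k_0\le m_0<m_1<\cdots$ with
$R_{m_j}\le4^{-j}$, and put $t_j:=2^{-j}T$. For each $j\ge0$, start a run from
$m_{j+1}$ to $m_j$ at time $t_{j+1}$. Call it \emph{late} if it is not finished at
time $t_j$. This event belongs to $\F_{t_j}$, and by Markov's inequality its
probability is at most $4^{-j}/t_{j+1}=2^{1-j}/T$. By the Borel--Cantelli lemma,
only finitely many runs are late. Hence
\[
\zeta:=T\wedge\inf\{t_j:\text{run $j$ is late}\}
\]
is a stopping time with $\zeta>0$ almost surely.

For $t\in[t_{j+1},t_j)$ with $t<\zeta$, let $\nu_t$ be the mode and $\tilde U_t$
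the position of run $j$. For all other $t$ put $\nu_t:=0$. Then $\nu$ is
progressively measurable, and the expectation in \eqref{eq:cost} is at most
$\sum_j4^{-j}$.

If $t_j<\zeta$, then run $j$ is at $2^{-m_j}$ at time $t_j$, which is where run
$j-1$ starts. So $\tilde U$ is continuous on $(0,\zeta)$ and has the same
increments as $U$ there. As $t\downarrow0$, $U_t\to0$ by continuity, and
$\tilde U_t\to0$ because $\tilde U\le2^{-m_j}$ on $[t_{j+1},t_j)$. Thus
$U=\tilde U$ on $(0,\zeta)$. On $[\zeta,T]$ the process $U$ is constant, equal to
the position of one of the runs at time $\zeta$, and this position lies in
$(0,1]$. This proves \eqref{eq:U}.
\end{proof}

\subsection{Comparison of bounded solutions}

Proposition~\ref{pro:absorb} applies to solutions that are already ordered. A
function satisfying (O$_g$) need not be uniformly continuous or locally Lipschitz,
so we prove the required ordering directly. The exponential correction in the
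proof is in the spirit of Kobylanski's changes of variable \cite{Kob}.

\begin{pro}[Comparison]\label{pro:compare}
Let $g:\R^d\to\R$ satisfy {\rm(O$_g$)}. Then $g$ is continuous and satisfies
\eqref{eq:quad}. If $(Y,Z)$ and $(\bar Y,\bar Z)$ are bounded solutions with
generator $g$ and $Y_T\le\bar Y_T$, then $Y\le\bar Y$.
\end{pro}

\begin{proof}
Condition (O$_g$) forces $\omega_g(0+)=0$. So $g$ is continuous and
Lemma~\ref{lem:omega} applies. Let $\Lambda$ be given by \eqref{eq:Lambda} with
$\rho=0$ and $\phi=\phi_g$. By \eqref{eq:equiv} and Lemma~\ref{lem:conj},
$\int_{0^+}{\rm d}r/(r\Lambda(r))=\infty$. Hence
$\Lambda(\delta)\le(\ln(1/\delta))^{3/2}$ along some sequence $\delta\downarrow0$.
Let $M$ be a bound for $|Y|$, and for $\delta$ in this sequence put
\[
\kappa:=16\big(\gamma+\sqrt{\Lambda(\delta)}\big),\qquad
\bar\eta:=\delta e^{2\kappa M},\qquad
\eta_t:=\delta e^{\kappa(Y_t+M)}\in[\delta,\bar\eta].
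\]
Since $\kappa=O((\ln(1/\delta))^{3/4})$, we have $\kappa^2\bar\eta\to0$. In
particular we may assume that $8\bar\eta\le s_0$. Consider the bounded process
\[
X_t:=Y_t-\bar Y_t+\eta_t+\tfrac14\kappa^2\bar\eta\,t .
\]
By It\^o's formula, ${\rm d}X_t=\mu_t\dd t+v_t\cdot{\rm d}B_t$ with
\[
v=Z-\bar Z+\kappa\eta Z,\qquad
\mu=g(\bar Z)-g(Z)+\eta\big(\tfrac12\kappa^2|Z|^2-\kappa g(Z)\big)
+\tfrac14\kappa^2\bar\eta .
\]
Apply \eqref{eq:incr} with $s=8\eta_t$. Using
$\phi_g^*(8\eta)\le8\eta\Lambda(\delta)$ and
$|Z-\bar Z|^2\le2|v|^2+2\kappa^2\eta^2|Z|^2$, we get
\[
|g(\bar Z)-g(Z)|\le8\eta\Lambda(\delta)\jb{Z}^2+\frac{|v|^2}{4\delta}
+\tfrac14\kappa^2\eta|Z|^2 .
\]
The choice of $\kappa$ gives $8\Lambda(\delta)+\kappa\gamma\le\kappa^2/8$, and
$\jb{Z}^2\le2(1+|Z|^2)$. Together with \eqref{eq:quad} this yields
\[
\mu\ge-\frac{|v|^2}{4\delta}
+\eta\Big(\tfrac14\kappa^2|Z|^2-\tfrac18\kappa^2\jb{Z}^2\Big)
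+\tfrac14\kappa^2\bar\eta\ge-\frac{|v|^2}{4\delta}.
\]
Thus $\exp(X/(2\delta))$ is a bounded submartingale. Since
$X_T\le\bar\eta(1+\kappa^2T/4)$, it follows that
\[
Y_t-\bar Y_t\le X_t\le\bar\eta\,(1+\kappa^2T/4),\qquad t\in[0,T].
\]
The right side tends to $0$ along our sequence.
\end{proof}

\section{Strict comparison for generators with given moduli of continuity}
\label{sec:4}

In this section $\rho$ and $\phi$ are moduli, and $\Lambda$ is defined by
\eqref{eq:Lambda}. We begin with the sufficiency of (O). No integrability is asked
of the solutions.

\begin{thm}[Strict comparison]\label{thm:strict}
Let $(Y,Z)$ and $(\bar Y,\bar Z)$ be solutions of BSDE $(\xi,g+{\rm d}V)$ and BSDE
$(\bar\xi,\bar g+{\rm d}\bar V)$. Assume that $Y\le\bar Y$, that
${\rm d}V\le{\rm d}\bar V$, and that
$g(t,\bar Y_t,\bar Z_t)\le\bar g(t,\bar Y_t,\bar Z_t)$ \as
\begin{itemize}
\item[(i)] Suppose that $g$ satisfies {\rm(H1$'$)} and that {\rm(O)} holds. Let
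$\sigma\le T$ be a stopping time. Then, almost surely on
$\{Y_\sigma=\bar Y_\sigma\}$, we have $\xi=\bar\xi$, and on $[\sigma,T]$
\[
Y=\bar Y,\qquad{\rm d}V={\rm d}\bar V,\qquad Z=\bar Z\ \text{ a.e.},\qquad
g(\cdot,\bar Y,\bar Z)=\bar g(\cdot,\bar Y,\bar Z)\ \text{ a.e.}
\]
\item[(ii)] Suppose that $g$ satisfies {\rm(H1)}. Then for all $t<T$ and
$x,\lambda>0$,
\begin{equation}\label{eq:quant}
\PP(\bar\xi-\xi\ge x\,|\,\F_t)\le2\exp\Big(\lambda(T-t)
-\frac15\int_{(\bar Y_t-Y_t)\wedge x}^x\frac{\lambda\dd r}{r(\lambda+2\Lambda(r))}\Big).
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
The process $U:=\bar Y-Y$ has the form required in Proposition~\ref{pro:absorb},
with $h:=\bar Z-Z$ and
\[
b_t:=g(t,Y_t,Z_t)-g(t,\bar Y_t,\bar Z_t),\qquad
K_t:=\int_0^t(\bar g-g)(s,\bar Y_s,\bar Z_s)\dd s+\bar V_t-V_t .
\]
Under (H1) put $w:=1$. Under (H1$'$) put
$w_t:=\chi(|Y_t|+|\bar Y_t|)(\alpha_t+|Z_t|^2+|\bar Z_t|^2)$, which belongs to
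$\hcal$ because $Y$ and $\bar Y$ have bounded paths. In both cases, on
$\{U_t\le s\}$,
\[
b_t\le w_t\Big[\rho(s)+\phi\Big(\frac{|h_t|}{\sqrt{w_t}}\Big)\Big]
\le w_t\big(\rho(s)+\phi^*(s)\big)+\frac{|h_t|^2}{s}.
\]
So \eqref{eq:drift} holds with $\Psi=\rho+\phi^*$ and any $s_0$. Assertion (ii)
follows from \eqref{eq:tail} and the bound $\Psi(s)\le s\Lambda(s)$.

If (O) holds, then $\int_{0^+}{\rm d}s/\Psi=\infty$ by Lemma~\ref{lem:conj}. So, on
$\{U_\sigma=0\}$, the process $U$ vanishes on $[\sigma,T]$. Its quadratic variation
is constant there, whence $h=0$ and then $b=0$ a.e. on this interval. Consequently
$K$ is constant there, and so is each of its two nondecreasing parts. This proves
(i).
\end{proof}

The next theorem shows that (O) cannot be weakened for any pair of moduli.

\begin{thm}[Sharpness]\label{thm:sharp}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The pair $(\rho,\phi)$ satisfies {\rm(O)}.
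\item[(ii)] For every generator satisfying {\rm(H1)} and {\rm(H2)}, the
implication \eqref{eq:SC} holds for all $L^1$ solutions.
\end{itemize}
More precisely, the bounded deterministic generator
\[
g_*(y,z):=-\rho(y^+\wedge1)-\phi(|z|\wedge1)
\]
satisfies {\rm(H1)} and {\rm(H2)}. If {\rm(O)} fails, there is $\xi$ with
$0<\xi\le1$ almost surely such that the $L^1$ solution of BSDE $(\xi,g_*)$
satisfies $0\le Y\le1$ and $Y_0=0$.
\end{thm}

\begin{proof}
Assume (i). Lemma~\ref{lem:Fan} gives $Y\le\bar Y$. The initial values are
deterministic, and if they are equal, then $\xi=\bar\xi$ by
Theorem~\ref{thm:strict}(i). This proves (ii).

The generator $g_*$ satisfies (H1) because $\rho$ and $\phi$ are subadditive. It
satisfies (H2) because it is bounded, continuous, nonincreasing in $y$, and has
the modulus $\phi$ in $z$. Since $(0,0)$ solves BSDE $(0,g_*)$, it remains to
prove the last assertion.

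Suppose that (O) fails, and let $\Psi=\rho+\phi^*$. By Lemmas~\ref{lem:conj} and
\ref{lem:series}, $\Psi>0$ and $\sum_{k\ge1}2^{-k}/\Psi(2^{-k-1})<\infty$. Let
$r_k\ge0$ attain the supremum that defines $\phi^*(2^{-k-1})$. Then
$r_k^2\le2^{-k-1}\phi(r_k)$. As $\phi$ grows at most linearly, there is $k_0$ with
$r_k\le1$ for $k>k_0$. Fix a unit vector $e\in\R^d$ and put
\[
a_k:=\rho(2^{-k-1})+\phi(r_k)\ge\Psi(2^{-k-1}),\qquad h_k:=r_ke,\qquad w_k:=1 .
\]
These data satisfy \eqref{eq:ladder}. Let $\nu$ and $U$ be given by
Proposition~\ref{pro:escape}. By \eqref{eq:U} we have
$0\le a_{\nu_t}\le-g_*(U_t,h_{\nu_t})$, so that
\[
V_t:=\int_0^t\big(-g_*(U_s,h_{\nu_s})-a_{\nu_s}\big)\dd s
\]
is nondecreasing and bounded. Put $\xi:=U_T\in(0,1]$. By \eqref{eq:cost} and
\eqref{eq:U}, the pair $(U,h_\nu)$ is an $L^1$ solution of BSDE
$(\xi,g_*+{\rm d}V)$. By Lemma~\ref{lem:Fan}, the $L^1$ solution of BSDE
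$(\xi,g_*)$ satisfies $0\le Y\le U$. Hence $Y_0=0$.
\end{proof}

\section{Strict comparison and strict positivity for an individual generator}
\label{sec:5}

Theorem~\ref{thm:sharp} is a statement about a class of generators. In this
section we fix one generator $g=g(z)$. No continuity or growth condition is
assumed.

\begin{thm}\label{thm:individual}
Let $g:\R^d\to\R$ be a Borel function. The following statements about solutions
with generator $g$ are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(O$_g$)} holds.
\item[(ii)] Any two solutions with $Y\le\bar Y$ and $Y_0=\bar Y_0$ satisfy
$Y=\bar Y$.
\item[(iii)] Any two bounded solutions with $Y_T\le\bar Y_T$ and
$\PP(Y_T<\bar Y_T)>0$ satisfy $Y_0<\bar Y_0$.
\item[(iv)] There are no two bounded solutions such that $Y_0=\bar Y_0$ and,
almost surely, $Y_t<\bar Y_t$ for all $t\in(0,T]$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). Then Lemma~\ref{lem:omega} applies, and
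$\int_{0^+}{\rm d}s/\phi_g^*(s)=\infty$ by \eqref{eq:equiv} and
Lemma~\ref{lem:conj}. If $Y\le\bar Y$, then \eqref{eq:incr} shows that
$U=\bar Y-Y$ satisfies \eqref{eq:drift} with $w=\jb{Z}^2$ and $\Psi=\phi_g^*$. So
(ii) follows from Proposition~\ref{pro:absorb}. Statement (iii) follows from (ii)
and Proposition~\ref{pro:compare}. Each of (ii) and (iii) clearly implies (iv).

It remains to show that (iv) fails when (O$_g$) fails. We do this in two steps.

{\bf Step 1.} We find, for all large $k$, points $z_k,\bar z_k\in\R^d$ such that
\[
a_k:=g(z_k)-g(\bar z_k),\qquad h_k:=\bar z_k-z_k,\qquad
w_k:=1+|z_k|^2+|\bar z_k|^2+|g(z_k)|+|g(\bar z_k)|
\]
satisfy $a_k>0$ and \eqref{eq:ladder}. We only name the two points, and always
order them so that $a_k>0$.

Suppose first that \eqref{eq:quad} holds for no $\gamma$. Then for each $k$ there
is $z$ with $|g(z)-g(0)|\ge2^{k+1}\jb{z}^2$. Take the points $0$ and $z$. Then
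$|h_k|^2\le2^{-k-1}a_k$ and $w_k\le(2+2|g(0)|)a_k$, which gives \eqref{eq:ladder}.

Suppose next that \eqref{eq:quad} holds. By \eqref{eq:equiv} and
Lemmas~\ref{lem:conj} and \ref{lem:series}, $\phi_g^*>0$ and
\[
\sum_{k\ge1}\frac{2^{-k}}{\phi_g^*(2^{-k-5})}<\infty .
\]
Choose $r_k>0$ with $\phi_g(r_k)-2^{k+5}r_k^2\ge\frac12\phi_g^*(2^{-k-5})$. Then
$r_k^2\le2^{-k-5}\phi_g(r_k)$, so $r_k\le1/2$ for large $k$. For these $k$,
\eqref{eq:equiv} provides points $z,z'$ with
\[
|z'-z|\le r_k\jb{z},\qquad|g(z')-g(z)|\ge\tfrac1{16}\phi_g(r_k)\jb{z}^2 .
\]
Take these two points. Then
$|h_k|^2\le2^{-k-5}\phi_g(r_k)\jb{z}^2\le2^{-k-1}a_k$. By \eqref{eq:quad},
$w_k\le C\jb{z}^2$ with $C$ independent of $k$. Hence
$w_k/a_k\le32C/\phi_g^*(2^{-k-5})$, and \eqref{eq:ladder} holds again.

{\bf Step 2.} We build the two solutions. Let $\nu$ and $U$ be given by
Proposition~\ref{pro:escape}, and put $z_0=\bar z_0:=0$. By \eqref{eq:cost}, all
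integrals below are well defined. The stopping time
\[
\tau:=T\wedge\inf\Big\{t:\Big|-\int_0^tg(z_{\nu_s})\dd s
+\int_0^tz_{\nu_s}\cdot{\rm d}B_s\Big|\ge1\Big\}
\]
is positive almost surely. Put $Z_t:=z_{\nu_t}\one_{\{t<\tau\}}$,
$\bar Z_t:=\bar z_{\nu_t}\one_{\{t<\tau\}}$ and
\[
Y_t:=-\int_0^tg(Z_s)\dd s+\int_0^tZ_s\cdot{\rm d}B_s,\qquad
\bar Y_t:=-\int_0^tg(\bar Z_s)\dd s+\int_0^t\bar Z_s\cdot{\rm d}B_s .
\]
Both pairs are solutions with generator $g$, and $Y_0=\bar Y_0=0$. Moreover
$|Y|\le1+T|g(0)|$, and $\bar Y_t-Y_t=U_{t\wedge\tau}\in(0,1]$ for all $t\in(0,T]$.
Thus (iv) fails.
\end{proof}

We say that $g$ \emph{defines a strictly monotone $g$-expectation on $L^\infty$}
if BSDE $(\xi,g)$ has a unique bounded solution for each bounded $\xi$, and the
map $\mathcal E_g[\xi]:=Y_0$ preserves constants and satisfies \eqref{eq:SC}.

\begin{cor}\label{cor:gexp}
A Borel function $g:\R^d\to\R$ defines a strictly monotone $g$-expectation on
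$L^\infty$ if and only if $g(0)=0$ and {\rm(O$_g$)} holds.
\end{cor}

\begin{proof}
For a constant $c$, the pair $(c+(T-t)g(0),0)$ solves BSDE $(c,g)$. So, given
uniqueness, constants are preserved exactly when $g(0)=0$. The necessity of
(O$_g$) is contained in Theorem~\ref{thm:individual}.

Conversely, assume (O$_g$). By Proposition~\ref{pro:compare}, $g$ is continuous
and has at most quadratic growth. For such a generator, every bounded terminal
value admits a bounded solution \cite[Theorem 2.3]{Kob}. This solution is unique
by Proposition~\ref{pro:compare}, and \eqref{eq:SC} holds by
Theorem~\ref{thm:individual}.
\end{proof}

Comparison with the zero solution is the weaker property that a nonnegative,
nonzero claim has a positive price. It has its own test.

\begin{thm}\label{thm:positive}
Let $g:\R^d\to\R$ be a Borel function with $g(0)=0$, and put
\[
H_g(s):=\sup_{z\in\R^d}\Big(-g(z)-\frac{|z|^2}{s}\Big)\in[0,\infty],\qquad s>0 .
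\]
If $\int_{0^+}{\rm d}s/H_g(s)=\infty$, then every bounded solution with generator
$g$ such that $Y_T\ge0$ and $\PP(Y_T>0)>0$ satisfies $Y_0>0$. Otherwise there is a
bounded solution with $Y_0=0$ and, almost surely, $Y_t>0$ for all $t\in(0,T]$.
\end{thm}

\begin{proof}
The function $H_g$ is nondecreasing. Suppose that the integral diverges. Then
$H_g(0+)=0$, so $H_g$ is finite on some interval $(0,s_0]$. For $s\le s_0$ the
drift of $Y$ satisfies
\begin{equation}\label{eq:H}
-g(Z_t)\le H_g(s)+\frac{|Z_t|^2}{s}.
\end{equation}
By It\^o's formula, $\exp(-2(Y_t-H_g(s)t)/s)$ is a bounded submartingale. Since
$Y_T\ge0$, this gives $Y_t\ge-H_g(s)T$. Letting $s\to0$ we obtain $Y\ge0$. In view
of \eqref{eq:H}, Proposition~\ref{pro:absorb} applies to $U=Y$ with $w=1$ and
$\Psi=H_g$. It shows that $Y_0=0$ would force $Y_T=0$.

Suppose that the integral converges. Then $H_g>0$, and for $k\ge1$ we can choose
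$h_k\in\R^d$ with
\[
-g(h_k)-2^{k+1}|h_k|^2\ge\tfrac12\big(H_g(2^{-k-1})\wedge1\big).
\]
Put $a_k:=-g(h_k)$ and $w_k:=1$. By Lemma~\ref{lem:series}, these data satisfy
\eqref{eq:ladder} with $k_0=0$. Since $g(0)=0$, the pair $(U,h_\nu)$ of
Proposition~\ref{pro:escape} is the required solution.
\end{proof}

\section{Examples and remarks}\label{sec:6}

The first example locates the threshold on the logarithmic scale.

\begin{ex}\label{ex:log}
Let $\rho$ and $\phi$ be moduli that coincide near zero with $r(\ln(1/r))^a$ and
$r(\ln(1/r))^b$, where $a,b\ge0$. Then (O) holds if and only if
\[
a\le1\qquad\text{and}\qquad b\le1/2 .
\]
In particular, Osgood's condition on the modulus in $z$, which allows $b=1$, does
not imply strict comparison.

In the admissible range, $\Lambda(r)\le L\ln(e/r)$ on $(0,1]$ for some $L$.
Consider two solutions as in Theorem~\ref{thm:strict}(ii), with
$p:=\PP(\bar\xi-\xi\ge1)>0$, and put $N:=\ln^+(1/(\bar Y_0-Y_0))$. Taking $t=0$,
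$x=1$ and $\lambda=\ln(2/p)$ in \eqref{eq:quant} gives
\[
\frac{\lambda}{2L}\ln\Big(1+\frac{2LN}{\lambda+2L}\Big)\le5\lambda(T+1).
\]
Hence $N\le e^{10L(T+1)}(1+\lambda/(2L))$. This means that
$\bar Y_0-Y_0\ge c\,p^{\,C}$, with $c,C>0$ depending only on $L$ and $T$.
\end{ex}

The second example shows that (O) does not split into a condition on $\rho$ and a
condition on $\phi$.

\begin{ex}
Let $\lambda_j:=2^{2^j}$ and $\varepsilon_j:=e^{-\lambda_{j-2}}$, and define moduli
by
\[
\rho(r):=\sum_{j\ge3\text{ odd}}\lambda_j\,(r\wedge\varepsilon_j),\qquad
\phi(r):=\sum_{j\ge2\text{ even}}\sqrt{\lambda_j}\,(r\wedge\varepsilon_j).
\]
Let $j$ be large and $I_j:=[\sqrt{\varepsilon_{j+2}},\varepsilon_j]$. Then
$\int_{I_j}{\rm d}r/r\ge\lambda_j/3$, and
$\sum_{i\ge j+2}\lambda_i\varepsilon_i\le r$ for $r\in I_j$. So on $I_j$ we have
$\rho(r)\le3\lambda_jr$ if $j$ is odd, and $\phi(r)^2\le9\lambda_jr^2$ if $j$ is
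even. Hence both $(\rho,0)$ and $(0,\phi)$ satisfy (O).

For the pair $(\rho,\phi)$, however, $\Lambda\ge\lambda_j$ on $(0,\varepsilon_j]$
for every $j\ge2$. Therefore
\[
\int_0^{\varepsilon_2}\frac{{\rm d}r}{r\Lambda(r)}
\le\sum_{j\ge2}\frac{\lambda_{j-1}}{\lambda_j}<\infty .
\]
By Theorem~\ref{thm:sharp}, strict comparison holds for each of the generators
$-\rho(y^+\wedge1)$ and $-\phi(|z|\wedge1)$, and fails for their sum.
\end{ex}

The last example shows the role of large values of $z$.

\begin{ex}
Let $d=1$ and $g_m(z):=\sin(z^m)/z$ for $m=3,4$, with $g_m(0)=0$. Both functions
are bounded, uniformly continuous and real analytic.
\begin{itemize}
\item[1)] We have $|g_3'(z)|\le4|z|$, so $\omega_{g_3}(r)\le8r$ for $r\le1$. Strict
comparison holds for $g_3$.
\item[2)] Let $z=(n\pi)^{1/4}$ and $z'=((n+\frac12)\pi)^{1/4}$ with $n\ge1$. Then
$|z'-z|\le z/(8n)$ and $|g_4(z')-g_4(z)|=1/z'$. It follows that
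$\omega_{g_4}(r)\ge cr^{3/4}$ for small $r$. So strict comparison fails for $g_4$,
even among bounded solutions.
\item[3)] Since $|g_4(z)|\le|z|$, we have $H_{g_4}(s)\le s/4$, and strict
positivity holds for $g_4$. Thus the properties in Theorems~\ref{thm:individual}
and \ref{thm:positive} are different.
\end{itemize}
\end{ex}

\begin{rmk}
We close with some comments on the scope of the results and on related work.
\begin{itemize}
\item[1)] With $\rho(r)=\phi(r)=r$, assumption (H1$'$) already covers all
generators with
\[
|g(t,y,z)-g(t,y',z')|\le C(\alpha_t+|z|^2+|z'|^2)|y-y'|
+C(\sqrt{\alpha_t}+|z|+|z'|)|z-z'|,
\]
where $\alpha$ only needs to be integrable along almost every path. This includes
Lipschitz generators and the usual locally Lipschitz quadratic ones.

\item[2)] Part (i) of Theorem~\ref{thm:strict} is local in time. If its hypotheses
hold between two stopping times $\sigma\le\tau$, the same proof shows that
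$Y=\bar Y$ on $[\sigma,\tau]$ on the event $\{Y_\sigma=\bar Y_\sigma\}$. For
ordered solutions of reflected BSDEs with continuous barriers, one can take for
$\tau$ the first time after $\sigma$ at which $Y$ touches its lower barrier or
$\bar Y$ touches its upper barrier, capped at $T$.

\item[3)] The integral $\int_{0^+}r\,\phi(r)^{-2}{\rm d}r$ also occurs in the
non-confluence theorem of Yamada and Ogura \cite{YO} for forward equations. There
$\phi$ is the modulus of the diffusion coefficient, whereas here the diffusion
coefficient $Z$ is free and $\phi$ acts on the drift. Summing passage times over
scales is the classical idea behind Osgood's criterion and Feller's boundary
tests. For elliptic equations with a gradient term $\phi(|Du|)$, the strong minimum
principle is governed by the different condition $\int_{0^+}{\rm d}r/\phi=\infty$;
see Julin \cite{Jul}, and Arya and Julin \cite{AJ} for parabolic Harnack estimates.

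\item[4)] Theorem~\ref{thm:individual} shows that strict comparison fails for
every generator $g(z)$ of superquadratic growth. For convex generators,
ill-posedness in this range was proved by Delbaen, Hu and Bao \cite{DHB}.

\item[5)] Our criterion for an individual generator is limited to generators that
depend on $z$ alone. For generators depending also on $(\omega,t,y)$, condition
(O) is necessary for the class, but not for each of its members. For instance, if
$f$ is bounded and continuous, then a change of variable turns bounded solutions
with generator $f(y)|z|^2$ into martingales, and \eqref{eq:SC} holds whatever the
modulus of $f$. We do not have an exact criterion for individual generators in
this generality.
\end{itemize}
\end{rmk}

\end{document}
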